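\documentclass[11pt]{amsart}
\usepackage{amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Sn}{|\mathbb{S}^n|}
\newcommand{\eps}{\varepsilon}
\newcommand{\p}{\partial}
\newcommand{\II}{\mathrm{II}}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\ct}{ct}

\begin{document}

\title[The isoperimetric difference along weak flows]{The Isoperimetric Difference along Weak Flows by Powers of the Mean Curvature}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The isoperimetric difference is monotone along the weak flow with normal speed $H^k$ for all $k\geq1$, in Cartan--Hadamard manifolds of every dimension, and relative to every nonpositive upper curvature bound. It remains monotone for $k\geq 2/3$ in ambient dimension three, and for $k\geq 1/(n+1)$ in $\R^{n+1}$, where Schulze's theorem required $k>n$. The last statement comes from a sharp lower bound for the total absolute mean curvature of an arbitrary closed hypersurface. In hyperbolic $3$-space the monotonicity fails for every $k<3/8$.
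\end{abstract}

\maketitle

\section{Introduction}

Let $N^{n+1}$, $n\geq2$, be a complete, simply connected Riemannian manifold with sectional curvatures at most $-\kappa\leq0$. Let $\Omega\subset N$ be a bounded open set whose boundary is smooth and has positive mean curvature $H=\dv\nu$, where $\nu$ is the outer unit normal. For $k>0$ we can move $\p\Omega$ for a short time by
\begin{equation}\tag{$\star$}
\p_tF=-H^k\nu .
\end{equation}
In the model space of curvature $-\kappa$, a geodesic sphere of area $a$ has mean curvature and enclosed volume
\[
\Lambda(a)=n\Big(\kappa+\big(\Sn/a\big)^{2/n}\Big)^{1/2},\qquad
f_\kappa(a)=\int_0^a\frac{db}{\Lambda(b)} .
\]
The \emph{isoperimetric difference} of a set with perimeter $A$ and volume $V$ is $f_\kappa(A)-V$. For $\kappa=0$ it is a positive multiple of $A^{(n+1)/n}-c_{n+1}V$, with $c_{n+1}$ the Euclidean isoperimetric constant.

To follow this quantity through singularities, Schulze \cite{S} considers the problems
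\begin{equation}\tag*{$(\star\star)_\eps$}
\dv\bigg(\frac{Du^\eps}{\sqrt{\eps^2+|Du^\eps|^2}}\bigg)
=-\big(\eps^2+|Du^\eps|^2\big)^{-\frac1{2k}}\ \text{ in }\Omega,
\qquad u^\eps|_{\p\Omega}=0 .
\end{equation}
A \emph{weak $H^k$-flow generated by $\Omega$} is a uniform limit $u$ of smooth solutions $u^{\eps_i}$, $\eps_i\to0$, with uniformly bounded gradients. Such flows exist for all $k>0$, see Lemma \ref{exist}. Writing $P$ for the perimeter in $N$, we put
\[
A(t)=P(\{u>t\}),\qquad V(t)=|\{u>t\}|,\qquad T=\sup_\Omega u .
\]

\begin{thm}\label{main}
Let $u$ be a weak $H^k$-flow generated by $\Omega$, and assume one of the following.
\begin{itemize}
\item[(a)] $k\geq1$.
\item[(b)] $n=2$ and $k\geq\frac23$.
\item[(c)] $N=\R^{n+1}$ and $k\geq\frac1{n+1}$.
\item[(d)] $N=\R^{n+1}$, $k>0$, and either $n=2$ or $\Omega$ minimizes area from the outside.
\end{itemize}
Then $I_t:=f_\kappa(A(t))-V(t)$ is nonnegative and nonincreasing on $[0,T)$.
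\end{thm}

The proof also bounds the lifetime of the flow by that of the model sphere of the same area.

\begin{cor}[Extinction time]\label{ext}
If $k\geq1$, then $\displaystyle T\leq\int_0^{|\p\Omega|}\frac{da}{a\,\Lambda(a)^{k+1}}$.
\end{cor}

Case (c) rests on the following inequality, which needs no convexity or minimizing hypothesis.

\begin{thm}\label{abp}
Every closed, connected, smooth hypersurface $\Sigma\subset\R^{n+1}$, $n\geq2$, satisfies
\[
\Big(\int_\Sigma|H|\Big)^{n+1}\geq n^n\,\Sn\,\Big(\int_\Sigma|H|^{1/n}\Big)^{n},
\]
with equality exactly for round spheres.
\end{thm}

It is natural to ask for Theorem \ref{main} with every $k>0$. This is false.

\begin{thm}\label{counter}
Let $N=\mathbb H^3$, $\kappa=1$ and $0<k<\frac38$. There is a smooth, strictly convex $\Omega$ such that, along every weak $H^k$-flow generated by $\Omega$, the function $I_t$ is strictly increasing near $t=0$.
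\end{thm}

For $n=2$ and $\kappa>0$ the critical exponent therefore lies in $[\frac38,\frac23]$; we do not determine it. For $\kappa=0$ we leave open the exponents not covered by Theorem \ref{main}. Monotonicity for all $k>0$ would imply Minkowski's inequality $\int_{\p\Omega}H\geq n\Sn^{1/n}|\p\Omega|^{(n-1)/n}$ for all mean convex $\Omega$, by letting $k\to0$ in \eqref{dI}. To our knowledge this is open even in $\R^{n+1}$ when $n\geq3$.

The monotonicity along smooth flows goes back to Huisken, for $k\geq n-1$ (see \cite{S}), and to Topping \cite{T}, for $k=1$ and $n\leq2$. For weak flows, \cite[Theorem 1.1]{S} treats $\kappa=0$ in two cases: $n=2$ with $k\geq1$, and $N=\R^{n+1}$ with $k>n$. For $\kappa>0$, \cite[Proposition 7.3]{S} requires $n=2$, $k>2$, and that $\Omega$ minimize area from the outside.

The nonnegativity of $I_t$ is not new. After work of Kleiner \cite{K}, Croke \cite{C} and Chen--Ghomi--Wang \cite{CGW}, the generalized Cartan--Hadamard conjecture was proved by OpenAI \cite{O} through a sharp $L^2$ Sobolev inequality on hypersurfaces; see also \cite{ADNR}, and \cite{CM} for space forms. For $n\geq3$ that inequality gives (a) at once as long as the flow is smooth. Likewise, the smooth case of (d) follows from the Minkowski inequalities of \cite{AFM} and of the recent preprints \cite{LL,X1,X2}. In (a) and (d) our contribution is the passage through singularities. As far as we know, (b) and (c) are new even for smooth flows when $k<1$.

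We apply these inequalities to the level sets of $u^\eps$, so that no regularity theory for $u$ is needed. Choi, Du, Park and Youn \cite{CDPY} use this device for mean curvature flow in $\R^{n+1}$, and prove Corollary \ref{ext} in that setting, even without mean convexity. The proof of Theorem \ref{abp} follows Brendle's version \cite{B} of the Alexandrov--Bakelman--Pucci method, with a different Poisson equation.

\medskip
\noindent{\bf Outline.} In \S2 we prove the inequalities for smooth hypersurfaces and construct the hyperbolic example. In \S3 we solve $(\star\star)_\eps$ for all $k>0$. In \S4 we prove convergence of the areas and an integral curvature bound. In \S5 we use this bound to transfer the inequalities of \S2 to the speed of the approximating flows, and in \S6 we pass to the limit.

\section{The smooth case}

Hypersurfaces in this section are smooth, closed and embedded, with second fundamental form $\II$. Put $G_k(x)=x^k(x-1)$; for fixed $x\geq0$ this is nondecreasing in $k$. Along $(\star)$ we have $A'=-\int H^{k+1}$ and $V'=-\int H^k$, hence
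\begin{equation}\label{dI}
\frac{d}{dt}I_t=-\Lambda(A)^k\int G_k\big(H/\Lambda(A)\big).
\end{equation}
Call $G:[0,\infty)\to\R$ \emph{admissible} if it is uniformly continuous, bounded below, and
\begin{equation}\label{adm}
\int_\Sigma G(|H|/\lambda)\geq0\qquad\text{for all $\Sigma\subset N$ and }0<\lambda\leq\Lambda(|\Sigma|).
\end{equation}
Since $\Lambda$ is decreasing, it is enough to check \eqref{adm} for connected $\Sigma$.

We quote three results. They are not used in cases (b) and (c).

\begin{thm}\label{known}
{\rm(i) \cite[Theorem 3.1]{O}, \cite{ADNR}.} Let $n\geq3$ and $p=\frac{2n}{n-2}$. For every $\Sigma\subset N$ and every Lipschitz function $\eta$ on $\Sigma$,
\[
\int_\Sigma\frac{4n}{n-2}|\nabla\eta|^2+(H^2-n^2\kappa)\eta^2\geq n^2\Sn^{2/n}\Big(\int_\Sigma|\eta|^p\Big)^{2/p}.
\]
{\rm(ii) \cite{LL,X1,X2}.} Every connected $\Sigma\subset\R^3$ satisfies $(\int_\Sigma|H|)^2\geq16\pi|\Sigma|$.

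\noindent{\rm(iii) \cite[Theorem 1.1]{AFM}.} Let $E\subset\R^{n+1}$ be a smooth bounded open set, and let $a$ be the least perimeter of a bounded set containing $E$. Then $\int_{\p E}|H|\geq n\Sn^{1/n}a^{(n-1)/n}$.
\end{thm}

\begin{proof}[Proof of Theorem \ref{abp}]
Put $h=|H|/n\not\equiv0$. The inequality is scale invariant, so we may assume $\int h=\int h^{1/n}$. We then have to show that $\int h^{1/n}\geq\Sn$.

The function $g=h^{1/n}-h$ is H\"older continuous with mean zero. Let $v\in C^2(\Sigma)$ solve $\Delta v=ng$, and define
\[
\Phi:\Sigma\times[-1,1]\to\R^{n+1},\qquad\Phi(x,t)=\nabla v(x)+t\nu(x).
\]
Given $|\xi|<1$, let $x$ minimize $v-\langle\cdot,\xi\rangle$ on $\Sigma$ and put $t=\langle\xi,\nu(x)\rangle$. Then $\Phi(x,t)=\xi$ and $\nabla^2v+t\,\II\geq0$ at $x$. On the set where this matrix is nonnegative, the Jacobian of $\Phi$ is
\begin{equation}\label{amgm}
\det(\nabla^2v+t\,\II)\leq(g+tH/n)_+^n .
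\end{equation}
Where $h=0$ we also have $g=0$. The area formula therefore gives
\[
\frac{\Sn}{n+1}\leq\int_\Sigma\int_{-1}^1(g+th)_+^n\,dt
\leq\int_{\{h>0\}}\frac{(g+h)^{n+1}}{(n+1)h}=\frac1{n+1}\int_\Sigma h^{1/n}.
\]

Spheres give equality. Conversely, equality forces $\nabla^2v+t\,\II$ to be a multiple of the identity wherever $|t|<1$ and the right side of \eqref{amgm} is positive. If $h(x)>0$, this happens for an interval of $t$, so $x$ is umbilic. Thus $h$ is locally constant on $\{h>0\}$. By connectedness $h$ is a positive constant and $\Sigma$ is a sphere.
\end{proof}

\begin{lem}\label{GG}
{\rm(i)} If $N=\R^{n+1}$, then $G(x)=\frac{n+1}n\big(x-x^{1/(n+1)}\big)$ is admissible, and $G\leq G_{1/(n+1)}$.

\noindent{\rm(ii)} If $n=2$, then $G(x)=\max_{0\leq q\leq4}\big(qx-\frac{q^2}2\big)-\frac12$ is admissible, and $G\leq G_{2/3}$.

\noindent{\rm(iii)} If $N=\R^3$, then $G(x)=x-1$ is admissible, and $G\leq G_k$ for all $k>0$.
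\end{lem}

\begin{proof}
(i) With $h=|H|/n$, H\"older's inequality and Theorem \ref{abp} give
\[
\int h^{\frac1{n+1}}\leq|\Sigma|^{\frac1{n+1}}\Big(\int h^{\frac1n}\Big)^{\frac n{n+1}}
\leq\Big(\frac{|\Sigma|}{\Sn}\Big)^{\frac1{n+1}}\int h\leq\Big(\frac n\lambda\Big)^{\frac n{n+1}}\int h .
\]
Multiplying by $(n/\lambda)^{1/(n+1)}$ yields \eqref{adm}. The bound $G\leq G_{1/(n+1)}$ is the inequality $x^{n/(n+1)}-1\leq\frac n{n+1}(x-1)$.

(ii) The function $G$ is Lipschitz, convex and nondecreasing, and $G(1)=0$. If $\int|H|\geq\lambda|\Sigma|$, then \eqref{adm} follows from Jensen's inequality. So assume $\int|H|<\lambda|\Sigma|$. We average Simon's monotonicity identity \cite{Si}, see also \cite[Lemma 6.6]{S}, over its centre.

Let $\ct(r)=\sqrt\kappa\coth(\sqrt\kappa r)$, read as $1/r$ if $\kappa=0$, and let $\psi(r)=\ct(r/2)$. Then
\[
2\psi'=\kappa-\psi^2,\qquad2\psi\ct=\kappa+\psi^2 ,
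\]
and in particular $\psi\leq2\ct$. Fix $y\in\Sigma$ and put $r=d(y,\cdot)$, $a=\langle Dr,\nu\rangle$ and $z_y=\psi(r)a$. The function $z_y$ is bounded, since $a=O(r)$. Hessian comparison gives
\[
\dv_\Sigma Dr\geq(1+a^2)\ct(r),\qquad
\dv_\Sigma(\psi\,Dr)\geq(1+a^2)\psi\ct+(1-a^2)\psi'=\kappa+z_y^2 .
\]
Integrate over $\Sigma\setminus B_\sigma(y)$ and let $\sigma\to0$. The boundary terms tend to $0$ and $-4\pi$ respectively, so
\begin{equation}\label{simon}
\int_\Sigma\ct(r)\leq\int_\Sigma|H|,\qquad
4\pi+\kappa|\Sigma|\leq\int_\Sigma Hz_y-z_y^2 .
\end{equation}
Let $z(x)$ be the mean of $z_y(x)$ over $y\in\Sigma$. The first inequality, centred at $x$, shows that $|z(x)|\leq2|\Sigma|^{-1}\int|H|\leq2\lambda$. Hence $q=2|z|/\lambda\leq4$. Averaging the second inequality over $y$ we obtain
\[
\frac{\lambda^2}4|\Sigma|\leq4\pi+\kappa|\Sigma|\leq\int_\Sigma|H||z|-z^2
\leq\frac{\lambda^2}2\int_\Sigma\Big(G(|H|/\lambda)+\frac12\Big),
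\]
which is \eqref{adm}.

On $[0,4]$ we have $G_{2/3}-G=(x-1)\big(x^{2/3}-\frac{x+1}2\big)$. The second factor is concave, vanishes at $1$ and is positive at $4$, so it has the sign of $x-1$. For $x\geq4$ we have $G=7.5+4(x-4)$. The function $G_{2/3}$ is convex, and its tangent at $x=1.63^3$ has slope greater than $4.01$ and value greater than $7.51$ at $x=4$. Thus $G\leq G_{2/3}$.

(iii) This is Theorem \ref{known}(ii), together with $(x^k-1)(x-1)\geq0$.
\end{proof}

\begin{lem}\label{example}
Let $N=\mathbb H^3$, $\kappa=1$ and $0<k<\frac38$. There is a strictly convex surface $\Sigma$ with $\int_\Sigma G_k\big(H/\Lambda(|\Sigma|)\big)<0$.
\end{lem}

\begin{proof}
Fix a smooth $w>0$ on $\mathbb S^2$. For small $\rho>0$ let $\Sigma$ be the radial graph $r=\log(2/(\rho w))$. With $\varphi=\log\tanh(r/2)=-\rho w+O(\rho^3)$ and $v=\sqrt{1+|\nabla\varphi|^2}$, its area element is $v\sinh^2r=(\rho w)^{-2}(1+O(\rho^2))$, and its shape operator is
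\begin{multline*}
\frac1{v\sinh r}\Big(\cosh r\,\mathrm{Id}-\big(\mathrm{Id}-v^{-2}\nabla\varphi\otimes\nabla\varphi\big)\nabla^2\varphi\Big)\\
=\mathrm{Id}+\rho^2\Big(w\nabla^2w+\tfrac12(w^2-|\nabla w|^2)\mathrm{Id}\Big)+O(\rho^4).
\end{multline*}
So $\Sigma$ is strictly convex. Writing $\Lambda=\Lambda(|\Sigma|)$, we get $H-\Lambda=\rho^2(K-\bar K)+O(\rho^4)$, where
\[
K=w^2(1+\Delta\log w),\qquad\bar K=4\pi\Big(\int_{\mathbb S^2}w^{-2}\Big)^{-1}.
\]
By Gauss--Bonnet, $\int(H^2-\Lambda^2)=2\int|\II^\circ|^2$, where $^\circ$ denotes the trace-free part. By Taylor's formula,
\[
2\Lambda^2G_k(H/\Lambda)=H^2-\Lambda^2-(1-2k)(H-\Lambda)^2+O(\rho^6).
\]
Since $\int(K-\bar K)^2w^{-2}=\int K^2w^{-2}-4\pi\bar K$, it follows that
\begin{equation}\label{lim}
\lim_{\rho\to0}\frac{2\Lambda^2}{\rho^2}\int_\Sigma G_k(H/\Lambda)
=\int_{\mathbb S^2}2|(\nabla^2w)^\circ|^2-(1-2k)\Big(\int_{\mathbb S^2}\frac{K^2}{w^2}-4\pi\bar K\Big).
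\end{equation}
Now take $w=(\delta^2+z^2)^{3/4}$, where $z$ is the height function on $\mathbb S^2$. Then
\begin{align*}
\sqrt2\,|(\nabla^2w)^\circ|&=\tfrac34(1-z^2)(z^2+2\delta^2)(\delta^2+z^2)^{-5/4},\\
K/w&=\tfrac32(1-z^2)(\delta^2-z^2)(\delta^2+z^2)^{-5/4}+O(1),
\end{align*}
uniformly as $\delta\to0$, and $\bar K$ stays bounded. Put $L=\int_{\mathbb S^2}(\delta^2+z^2)^{-1/2}$, which tends to infinity. The right side of \eqref{lim} equals $\big(\frac9{16}-\frac94(1-2k)\big)L+O(1)$. As $k<\frac38$, this is negative for small $\delta$.
\end{proof}

\section{Elliptic regularisation}

For a solution $u^\eps$ of $(\star\star)_\eps$ put $W=\sqrt{\eps^2+|Du^\eps|^2}$. The graph $M$ of $u^\eps/\eps$ in $N\times\R$ has upper unit normal $\nu=(-Du^\eps,\eps)/W$ and mean curvature $H=W^{-1/k}$. From now on $H$, $\II$, $\nabla$ and $\Delta$ refer to $M$, and we identify functions on $M$ and on $\Omega$. With $e$ the vertical unit vector, let
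\[
\omega=\langle\nu,e\rangle=\eps H^k,\qquad s=|e^\top|=\frac{|Du^\eps|}W,\qquad\ell=\log\omega .
\]
Then $s^2+\omega^2=1$, so $1-s\leq\omega$. As $e$ is parallel, $\nabla\omega=\II(e^\top)$ and $\dv_Me^\top=-H\omega$. The Codazzi equations give the Jacobi equation for $\omega$, which we write as
\begin{equation}\label{jac}
\Delta\ell+|\nabla\ell|^2+|\II|^2+\mathrm{Ric}(\nu,\nu)=\frac{\langle\nabla H,e\rangle}\omega=\frac H{k\omega}\langle\nabla\ell,e\rangle .
\end{equation}
For a function $\phi$ on $N$ we also have
\begin{equation}\label{hor}
|\langle\nabla\phi,e\rangle|=\omega|\langle D\phi,\nu\rangle|\leq\omega|D\phi| .
\end{equation}

The next two lemmas extend results of \cite[\S3 and Lemma 4.2]{S} to $k<1$.

\begin{lem}\label{exist}
For $k>0$ and $0<\eps\leq1$, problem $(\star\star)_\eps$ has a solution in $C^\infty(\bar\Omega)$. Solutions are positive in $\Omega$ and bounded in $C^1(\bar\Omega)$ independently of $\eps$.
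\end{lem}

\begin{proof}
Multiply the right side of the equation by $\sigma\in(0,1]$. Then $H=\sigma W^{-1/k}$, and \eqref{jac} still holds. We prove bounds that are uniform in $\sigma$ and $\eps$.

A solution has no interior minimum, so it is positive. If $|Dd|=1$ and $\Delta_Nd\leq-c<0$, then $Ld$ is a strict supersolution for all $L\geq L_0(c,k)$. Let $r$ be the distance from a point outside $\bar\Omega$, with $r\leq R$ on $\Omega$. The choice $d=R-r$ bounds $u^\eps$. The choice $d=\mathrm{dist}(\cdot,\p\Omega)$, in a collar of $\p\Omega$, then bounds $W$ on $\p\Omega$.

Choose $b>0$ with $\mathrm{Ric}\geq-b$ over $\bar\Omega$, and let $\phi=r^2/2$. Hessian comparison gives $\Delta\phi\geq n-RH$. At an interior maximum of $W\exp(b\phi)$ we have $\nabla\ell=b\nabla\phi$ and $\Delta\ell\geq b\Delta\phi$. There \eqref{jac} and \eqref{hor} imply
\[
b(n-RH)\leq b+bRH/k .
\]
This bounds $H$ from below, and hence $W$ from above, at that point. So $W\leq C$ on $\bar\Omega$.

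The equation is now uniformly elliptic, and its linearisation has no term of order zero. Existence follows by the method of continuity, starting from the zero solution at $\sigma=0$, as in \cite[Lemma 3.4]{S}.
\end{proof}

\begin{lem}\label{agree}
Let $0<k<1$ and let $u$ be a weak $H^k$-flow. For small $t$, the set $\{u>t\}$ is the region enclosed by the smooth solution of $(\star)$.
\end{lem}

\begin{proof}
Let $u^*$ be the arrival time of the smooth solution on a collar $U=\{0\leq u^*\leq\tau\}$. Let $\psi$ be smooth with $\psi(0)=0$ and $\psi'\geq0$. For $v=\psi(u^*)$ and $W_v=\sqrt{\eps^2+|Dv|^2}$ we compute
\[
\dv\frac{Dv}{W_v}=-\frac{|Dv|}{W_v}|Du^*|^{-1/k}+O(\eps^2W_v^{-3}).
\]
Since $k<1$ and $\eps\leq W_v\leq C$, the error is $o(W_v^{-1/k})$, uniformly as $\eps\to0$. If $\psi'\geq1+\delta$ and $\psi(\tau)>T$, then $v$ is therefore an upper barrier on $U$ for small $\eps$. If $\psi'\leq1-\delta$ and $\psi$ is constant near $\tau$, then $v$, extended by that constant, is a lower barrier on $\Omega$. Take $\psi(t)=(1\pm\delta)t$ on $[0,\tau-\delta]$ and let $\eps\to0$, then $\delta\to0$. We find $u=u^*$ on $U$ and $u\geq\tau$ on $\Omega\setminus U$.
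\end{proof}

\section{Weak $H^k$-flow and further properties}

Fix $k>0$ and a weak flow $u$. Limits $\eps\to0$ are taken along a subsequence of its defining sequence, and constants do not depend on $\eps$. By the gradient bound, $H\geq c>0$. Since $H$ is the divergence of the field $-Du^\eps/W$, which has norm less than one,
\begin{equation}\label{cal}
\int_FH\,dx\leq P(F)\qquad\text{for all measurable }F\subset\Omega .
\end{equation}
The measure $d\mu=W\,dx=H^{-k}dx$ is $\eps$ times the area measure of $M$. Taking $F=\Omega$ we get
\begin{equation}\label{mom}
\int H^q\,d\mu\leq C\quad(-1\leq q\leq k+1),\qquad\int\omega(1+H)\,d\mu\leq C\eps .
\end{equation}
By Sard's theorem, $\Gamma_t=\{u^\eps=t\}$ is a smooth closed hypersurface, possibly empty, for almost every $t>0$. For these $t$ let
\[
A_\eps(t)=|\Gamma_t|,\qquad B_\eps(t)=\int_{\{u^\eps>t\}}H\,dx=\int_{\Gamma_t}s .
\]
Then $B_\eps\leq A_\eps$ and $B_\eps\leq|\p\Omega|$.

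\begin{lem}\label{conv}
Every level set of $u$ has volume zero; in particular $V$ is continuous. The function $A$ is nonincreasing and right continuous, with $A(0)=|\p\Omega|$. Along a subsequence, $A_\eps\to A$ and $B_\eps\to A$ almost everywhere and in $L^1(0,\infty)$.
\end{lem}

\begin{proof}
We have $W=s|Du^\eps|+\eps\omega$. By the coarea formula,
\[
\int_{\{t_1<u^\eps<t_2\}}W\,dx\leq(t_2-t_1)|\p\Omega|+\eps|\Omega|
\]
for all real $t_1<t_2$. As $H^kW=1$, H\"older's inequality, \eqref{cal} and Fatou's lemma give $|\{t_1<u<t_2\}|\leq|\p\Omega|(t_2-t_1)^{1/(k+1)}$. This proves the first claim and $A(0)=|\p\Omega|$. It also shows that $\{u>t\}$ depends continuously on $t$ in $L^1$, so that $A$ is lower semicontinuous, and that $\{u^\eps>t\}\to\{u>t\}$ in $L^1$.

Next,
\[
\int_0^\infty(A_\eps-B_\eps)\,dt=\int_\Omega(1-s)|Du^\eps|\,dx\leq\eps|\Omega| ,
\]
so we may assume $A_\eps-B_\eps\to0$ almost everywhere. If $0\leq t'<t$, then $\{u^\eps>t\}\subset\{u>t'\}$ for small $\eps$, and \eqref{cal} gives $B_\eps(t)\leq A(t')$. Hence, for almost every $t$ and all $t'\in[0,t)$,
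\[
A(t)\leq\liminf A_\eps(t)\leq\limsup A_\eps(t)\leq A(t').
\]
By lower semicontinuity $A$ is nonincreasing everywhere, and then right continuous. As $A$ is continuous off a countable set, we get convergence almost everywhere. Convergence in $L^1$ follows since $B_\eps$ and $u^\eps$ are uniformly bounded.
\end{proof}

The following bound refines \cite[Lemma 5.4]{S}, which requires $k>3$. Put $Q=|\II|+|\nabla\ell|$.

\begin{lem}\label{curv}
Let $K\subset\Omega$ be compact and $\max\{0,1-k\}<\gamma\leq1$. Then
\[
\int_KH^{-\gamma}Q^2\,d\mu\leq\frac C{\gamma+k-1},
\]
where $C$ is independent of $\eps$ and $\gamma$.
\end{lem}

\begin{proof}
Put $\beta=\gamma+k-1\in(0,k]$ and choose $\zeta\in C_c^\infty(\Omega)$ with $\zeta=1$ on $K$. We integrate \eqref{jac} against $\zeta^2H^{-\gamma}d\mu$. By \eqref{mom} the Ricci term is bounded, and
\begin{align*}
\int\zeta^2H^{-\gamma}\Delta\ell\,d\mu
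&=\int H^{-\gamma}\Big(\frac\gamma k\zeta^2|\nabla\ell|^2-2\zeta\langle\nabla\zeta,\nabla\ell\rangle\Big)d\mu\\
&\geq-\frac12\int\zeta^2H^{-\gamma}|\nabla\ell|^2d\mu-C .
\end{align*}
On the right side we use $\omega=\eps H^k$, $\dv_Me^\top\leq0$ and \eqref{hor}:
\[
\int\zeta^2H^{-\gamma}\frac{\langle\nabla H,e\rangle}\omega\,d\mu
=\frac1{\eps\beta}\int H^{-\beta}\dv_M(\zeta^2e^\top)\,d\mu
\leq\frac C\beta\int H^{1-\gamma}d\mu\leq\frac C\beta .
\]
Thus $\int\zeta^2H^{-\gamma}(\frac12|\nabla\ell|^2+|\II|^2)\,d\mu\leq C+C/\beta$, and the claim follows.
\end{proof}

\section{The main estimate}

Fix $0<t_1<t_2<T$. For small $\eps$ the compact set $K=\{u\geq t_1/2\}\subset\Omega$ contains all $\Gamma_t$ with $t\geq t_1$. We abbreviate
\[
\iint g:=\int_{t_1}^{t_2}\!\!\int_{\Gamma_t}g\,d\mathcal H^n\,dt=\int_{\{t_1<u^\eps<t_2\}}g\,s\,d\mu .
\]
Where $s>0$, let $H_\Gamma$ be the mean curvature of the level sets in $N$ with respect to $\nu_\Gamma=-Du^\eps/|Du^\eps|$. The inequalities of \S2 concern $H_\Gamma$, whereas $B_\eps$ is governed by $H$.

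\begin{lem}\label{slice}
Where $s>0$ we have $|sH_\Gamma-H|\leq\omega Q$ and $|\nabla s|\leq\omega Q$. Moreover $\iint|H_\Gamma-H|\leq C\sqrt\eps$.
\end{lem}

\begin{proof}
Identify $\Gamma_t$ with the horizontal slice of $M$ at height $t/\eps$. Its unit normal in $M$ is $\tau=e^\top/s$. From $\nu=s\nu_\Gamma+\omega e$ we get $H=sH_\Gamma+\II(\tau,\tau)$. Since $\nabla\omega=s\,\II(\tau)$ and $s+\omega\geq1$,
\[
|\II(\tau,\tau)|\leq|\nabla\omega|+\omega|\II|=\omega Q,\qquad
|\nabla s|=\frac\omega s|\nabla\omega|\leq\omega|\II| .
\]
Finally, \eqref{mom} and Lemma \ref{curv} with $\gamma=1$ give
\begin{align*}
\iint|H_\Gamma-H|&\leq\int_K\omega(Q+H)\,d\mu\\
&\leq\Big(\int_K\frac{Q^2}H\,d\mu\Big)^{1/2}\Big(\int\omega^2H\,d\mu\Big)^{1/2}+C\eps\leq C\sqrt\eps .\qedhere
\end{align*}
\end{proof}

\begin{prop}\label{key}
Let $0<\lambda<\Lambda(A(t_1))$. In each case of Theorem \ref{main},
\begin{equation}\label{k1}
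\liminf_{\eps\to0}\iint H^k(H-\lambda)\geq0 .
\end{equation}
If $k\geq1$, then also
\begin{equation}\label{k2}
\liminf_{\eps\to0}\iint(H^2-\lambda^2)\geq0 .
\end{equation}
\end{prop}

\begin{proof}
\underline{Step 1.} Let $G$ be admissible. By Lemma \ref{conv}, the set $J_\eps$ of $t\in(t_1,t_2)$ with $\Lambda(A_\eps(t))<\lambda$ has measure tending to zero, and so $\int_{J_\eps}A_\eps\,dt\to0$. Using \eqref{adm} off $J_\eps$ and the lower bound for $G$ on $J_\eps$, we get $\liminf\iint G(|H_\Gamma|/\lambda)\geq0$. By uniform continuity, $|G(x)-G(y)|\leq\delta+C_\delta|x-y|$ for each $\delta>0$. Lemma \ref{slice} then yields
\[
\liminf_{\eps\to0}\iint G(H/\lambda)\geq0 .
\]
With Lemma \ref{GG} this proves \eqref{k1} in case (c), and in all cases with $n=2$. It also proves \eqref{k2} for $n=2$, since the function in Lemma \ref{GG}(ii) is at most $(x^2-1)/2$.

\smallskip
\noindent\underline{Step 2.} Suppose that $\Omega\subset\R^{n+1}$ minimizes area from the outside. Every bounded $F\supset\{u^\eps>t\}$ satisfies $P(F)\geq P(F\cap\Omega)\geq B_\eps(t)$, by submodularity of the perimeter and \eqref{cal}. Theorem \ref{known}(iii) gives $\int_{\Gamma_t}|H_\Gamma|\geq n\Sn^{1/n}B_\eps^{(n-1)/n}$. By Lemmas \ref{conv} and \ref{slice},
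\[
\liminf_{\eps\to0}\iint(H-\lambda)\geq\int_{t_1}^{t_2}(\Lambda(A)-\lambda)A\,dt\geq0 .
\]
As $H^k(H-\lambda)\geq\lambda^k(H-\lambda)$, this completes case (d).

\smallskip
\noindent\underline{Step 3.} Let $n\geq3$ and $k\geq1$. Since $G_k\geq G_1\geq(x^2-1)/2$, it suffices to prove \eqref{k2}. Here $L^1$-closeness of $H_\Gamma$ and $H$ is not enough, so we use the test function in Theorem \ref{known}(i). For $0<\gamma\leq1$ put
\[
\eta=s\,(c/H)^{\gamma/2}\in[0,1],\qquad D_\eps(t)=\int_{\Gamma_t}(1-\eta).
\]
From $1-\eta\leq\omega+\gamma H/c$ and \eqref{mom} we get
\begin{equation}\label{defect}
\int_{t_1}^{t_2}D_\eps\,dt\leq C(\eps+\gamma).
\end{equation}
Below, $o(1)$ refers to $\eps\to0$ with $\gamma$ fixed. We have $\omega^2\leq\omega^{\gamma/(2k)}=\eps^{\gamma/(2k)}H^{\gamma/2}$. Lemma \ref{curv}, applied with $\gamma/2$ and with $\gamma$, therefore shows that
\[
\int_KH^{-\gamma}\omega^2Q^2d\mu=o(1),\qquad\gamma^2\int_KH^{-\gamma}Q^2d\mu\leq C\gamma .
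\]
By Lemma \ref{slice},
\[
|\nabla\eta|\leq(c/H)^{\gamma/2}(\omega+\gamma)Q,\qquad
|\eta H_\Gamma|\leq H+(c/H)^{\gamma/2}\omega Q .
\]
As $\iint H^2\leq C$ by \eqref{mom}, we conclude that
\[
\iint|\nabla\eta|^2\leq C\gamma+o(1),\qquad\iint\eta^2H_\Gamma^2\leq\iint H^2+o(1).
\]
Apply Theorem \ref{known}(i) on almost every $\Gamma_t$ and integrate in $t$. Using $\eta^q\geq1-q(1-\eta)$ for $q=2$ and $q=p$, we obtain
\begin{multline*}
\iint H^2+C\gamma+o(1)\\
\geq n^2\int_{t_1}^{t_2}\kappa(A_\eps-2D_\eps)+\Sn^{2/n}\big(A_\eps^{2/p}-(pD_\eps)^{2/p}\big)\,dt .
\end{multline*}
Let $\eps\to0$ and then $\gamma\to0$. By \eqref{defect}, H\"older's inequality and Lemma \ref{conv},
\[
\liminf_{\eps\to0}\iint H^2\geq\int_{t_1}^{t_2}\Lambda(A)^2A\,dt\geq\lambda^2\int_{t_1}^{t_2}A\,dt=\lim_{\eps\to0}\iint\lambda^2.\qedhere
\]
\end{proof}

\section{The monotonicity of the isoperimetric difference}

\begin{proof}[Proof of Theorem \ref{main}]
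Let $0<t_1<t_2<T$ be times at which $B_\eps\to A$, and let $0<\lambda<\Lambda(A(t_1))$. Where $H<\lambda$ we have $1-s\leq\eps\lambda^k$, so $(1-s)(H-\lambda)\geq-\eps\lambda^{k+1}$ everywhere. Since $H^kd\mu=dx$, this gives
\[
B_\eps(t_1)-B_\eps(t_2)-\lambda\,|\{t_1<u^\eps<t_2\}|\geq\iint H^k(H-\lambda)-\eps\lambda^{k+1}|\Omega| .
\]
Let $\eps\to0$, using \eqref{k1}, and then $\lambda\to\Lambda(A(t_1))$. We arrive at
\[
A(t_1)-A(t_2)\geq\Lambda(A(t_1))\big(V(t_1)-V(t_2)\big).
\]
By right continuity this holds for all $0\leq t_1<t_2<T$.

The function $g(t)=\log\Lambda(A(t))$ is finite and nondecreasing on $[0,T)$. Because $f_\kappa'=1/\Lambda$ is increasing,
\[
f_\kappa(A(t_1))-f_\kappa(A(t_2))\geq\frac{A(t_1)-A(t_2)}{\Lambda(A(t_2))}
\geq\exp\big(g(t_1)-g(t_2)\big)\big(V(t_1)-V(t_2)\big).
\]
Hence
\[
I_{t_2}-I_{t_1}\leq\big(g(t_2)-g(t_1)\big)\big(V(t_1)-V(t_2)\big).
\]
Apply this on each interval of a partition of $[t_1,t_2]$ and add. The resulting right side is at most $g(t_2)-g(t_1)$ times the largest increment of $V$. This tends to zero with the mesh, since $V$ is continuous. Thus $I_{t_2}\leq I_{t_1}$. Finally $I_{t_1}\geq I_{t_2}\geq-V(t_2)\to0$ as $t_2\to T$.
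\end{proof}

\begin{proof}[Proof of Corollary \ref{ext}]
Take $t_1,t_2,\lambda$ as above. By convexity,
\[
B_\eps(t_1)-B_\eps(t_2)\geq\iint H^{k+1}\geq\iint\Big(\lambda^{k+1}+\frac{k+1}2\lambda^{k-1}(H^2-\lambda^2)\Big).
\]
So \eqref{k2} gives $A(t_1)-A(t_2)\geq\Lambda(A(t_1))^{k+1}A(t_2)(t_2-t_1)$, and therefore $-A'\geq\Lambda(A)^{k+1}A$ almost everywhere. The function
\[
t\mapsto\int_0^{A(t)}\frac{da}{a\,\Lambda(a)^{k+1}}
\]
is nonnegative and nonincreasing on $[0,T)$, with derivative at most $-1$ almost everywhere. Its value at $0$ is thus at least $T$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{counter}]
Let $\Omega$ be the region enclosed by the surface of Lemma \ref{example}. By Lemma \ref{agree}, formula \eqref{dI} holds for the weak flow near $t=0$, and its right side is positive there.
\end{proof}

\end{document}
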